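\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\vol}{{\rm vol}}
\newcommand{\cs}{{\rm cs}}
\newcommand{\li}{{\rm Li}_2}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\tor}{{\rm tor}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\res}{{\rm res}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hessians in the optimistic limits of Kashaev invariants and adjoint torsions of links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Kim and Kim attached a potential function to a link diagram and proved that its critical values are the complex volumes of boundary-parabolic representations. We extend their theorem to second order. The Hessian of the function always has corank at least three. We determine the corank and show that a minor of the Hessian, times an explicit product over the diagram, is the adjoint Reidemeister torsion. The formula holds for all connected diagrams, and so it gives the torsion of every hyperbolic link.

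By a degeneration we obtain the torsion from the Hessian of Yokota's collapsed potential function as well. An identity of this kind was conjectured by Ohtsuki and Takata, who proved it for two-bridge knots.
\end{abstract}

\section{Introduction}\label{sec1}

The volume conjecture \cite{Kashaev} predicts the exponential growth rate of the Kashaev invariant $\langle K\rangle_N$ of a hyperbolic knot $K$. Its refinement in \cite{DG,Ohtsuki,OT} predicts
$$\langle K\rangle_N\sim A(K)\,N^{3/2}e^{N\varsigma(K)},\qquad A(K)^{-2}=\pm2i\,\Tor(K),$$
where $\varsigma(K)$ is given by the complex volume and $\Tor(K)$ is Porti's adjoint Reidemeister torsion \cite{Porti} for the meridian. In the saddle point method, the exponent is a critical value of a potential function and the constant comes from its Hessian. One therefore expects the potential function of a diagram to determine both the complex volume and the torsion.

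The first half of this expectation is well understood. Yokota \cite{Yokota} established it for a potential function attached to a collapsed triangulation of a knot complement. Cho, Kim and Kim \cite{CKK} removed the collapsing and treated links, in the following way.

Let $D$ be a connected diagram of a link $L$ with $\nu$ crossings. Assign a variable $z_e$ to each of its $2\nu$ {\it sides}, the edges of the underlying graph. The sides at a crossing will be called $a,b,c,d$ in counterclockwise order, with $a$ and $c$ on the over-strand. The potential function is
$$V=\sum_{\rm crossings}\left\{\li(\frac{z_b}{z_a})-\li(\frac{z_b}{z_c})+\li(\frac{z_d}{z_c})-\li(\frac{z_d}{z_a})\right\}=\sum_\gamma\sigma_\gamma\li(\zeta_\gamma).$$
Here $\gamma$ runs over the corners of $D$, $\sigma_\gamma=\pm1$, and $\zeta_\gamma$ is the variable of the under-side of $\gamma$ divided by that of its over-side. Let $\cS$ be the set of $\z\in(\CC^*)^{2\nu}$ with $\zeta_\gamma\neq1$ for all $\gamma$ and $\exp(z_e\frac{\partial V}{\partial z_e})=1$ for all $e$. Through the octahedral triangulation of $\Sp^3\backslash(L\cup\{\text{two points}\})$, each $\z\in\cS$ gives a boundary-parabolic representation $\rho_\z$, and Theorem 1.2 of \cite{CKK} states
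\begin{equation}\label{ckk}
V_0(\z):=V(\z)-\sum_e\left(z_e\frac{\partial V}{\partial z_e}\right)\log z_e\equiv i\,(\vol(\rho_\z)+i\,\cs(\rho_\z))\pmod{\pi^2}.
\end{equation}
The representations that arise from $\cS$ were described in \cite{Cho,KKY,MS}. Recently Hang \cite{Hang} showed that the geometric representation arises for a suitable diagram.

Much less is known about the second half. Ohtsuki and Takata \cite{OT} normalized the Hessian of Yokota's function, conjectured that the result is the torsion, and proved this for two-bridge knots. For the same knots, Garoufalidis and Yoon \cite{GY} identified it with the 1-loop invariant of \cite{DG}. Ming and Wu \cite{MW} have since proved that the 1-loop invariant equals the torsion, but the comparison with the Hessian remained open. The latest work on it is by Pierson \cite{Pierson}, who relates the two determinants for reduced alternating braid diagrams and leaves the normalizing factors open. For the function $V$ there is a further difficulty: its critical points are never isolated, so its Hessian determinant vanishes.

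In this article we prove the second half for $V$, and then deduce it for Yokota's function. Let $\cS^*\subset\cS$ consist of the solutions with $z_a\neq z_c$ and $z_b\neq z_d$ at every crossing. This condition keeps the meridians from being sent to the identity, and $\cS^*=\cS$ for knots by Proposition 4.7 of \cite{KKY}. Put
$$H=\left(z_e\frac{\partial}{\partial z_e}\Big(z_f\frac{\partial V}{\partial z_f}\Big)\right)_{e,f}.$$
Let $M$ be the exterior of $L$, let $\ell$ be the number of components of $L$, and let $\g=\mathfrak{sl}(2,\CC)$ with the adjoint action of $\rho_\z$. Denote by $\res^1:H^1(M;\g)\to\CC^\ell$ the derivative of the traces of the meridians.

\begin{pro}\label{pro1}
For every $\z\in\cS^*$, we have $\dim\ker H(\z)=3+\dim\ker\res^1$.
\end{pro}

In Section \ref{sec2} we will see that a solution determines nonzero {\it weights} $w_R$ of the regions and $\kappa_k$ of the crossings, unique up to a common factor, such that
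\begin{equation}\label{weight}
w_R=\kappa_k(1-\zeta_\gamma)\quad\text{whenever $\gamma$ is a corner of $R$ at $k$.}
\end{equation}
Define
\begin{equation}\label{defOmega}
\Omega=\prod_\gamma(1-\zeta_\gamma)\,\prod_k\left(\kappa_k^2\,\frac{z_az_c}{z_bz_d}\right)\prod_Rw_R^{-2},\qquad
\Delta_k=\frac{z_a-z_c}{\kappa_k^2\,z_b}.
\end{equation}
There are $\nu+2$ regions, so $\Omega/\Delta_k^2$ does not depend on the common factor. Let $H_k$ be $H$ with the rows and columns of the sides $a,b,c$ at $k$ deleted. Our main result is the following. (The conventions for $\Tor$ are in Section \ref{sec3}. It is defined to be zero when $\res^1$ is not injective.)

\begin{thm}\label{thm1}
Let $D$ be a connected diagram of a link $L$. For every $\z\in\cS^*$ and every crossing $k$,
\begin{equation}\label{main}
\Tor(\rho_\z)=\pm\frac{\Omega}{2\Delta_k^2}\,\det H_k(\z).
\end{equation}
In particular, every hyperbolic link $L$ has a diagram and a solution $\z\in\cS^*$ such that $V_0(\z)\equiv i(\vol(L)+i\,\cs(L))$ modulo $\pi^2$, the corank of $H(\z)$ is exactly three, and (\ref{main}) is the torsion of the complete hyperbolic structure.
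\end{thm}

In the last sentence, the diagram is supplied by \cite{Hang} and the value of $V_0$ by (\ref{ckk}). The new assertions are those about the Hessian.

Proposition \ref{pro1} and Theorem \ref{thm1} are proved in Section \ref{sec4}. We use the shadow-colorings of Inoue and Kabaya \cite{IK} and Cho's formula \cite{Cho} for the solution defined by a shadow-coloring. The idea of reaching the torsion by linearizing hyperbolicity equations appears, for triangulations of cusped manifolds, in \cite{Siejakowski,MW}. Here we linearize the shadow-colorings instead. This gives a complex with two quotients, one computing the torsion and the other the Hessian. We do not use the results of \cite{OT} or \cite{MW}.

In Section \ref{sec5} we cut a knot diagram open and recall Yokota's function $V^\circ$, with its Hessian $H^\circ$ and its solution set $\cS^\circ$. Moving the two extra points of the octahedral triangulation into the cusp turns (\ref{main}) into the following.

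\begin{thm}\label{thm2}
For every open knot diagram satisfying conditions (A1) and (A2) of Section \ref{sec5} and every $\z\in\cS^\circ$,
$$\Tor(\rho_\z)=\pm\frac{\Omega^\circ}{2}\det H^\circ(\z),$$
where $\Omega^\circ$ is the product (\ref{defOmega0}). In particular, this computes the torsion of any alternating hyperbolic knot from any of its reduced alternating diagrams.
\end{thm}

The factor $\Omega^\circ$ is defined without a height function, while the factor $\Omega_1\Omega_2$ of Ohtsuki and Takata uses one. Corollary \ref{corOT} compares them. It gives the Ohtsuki--Takata conjecture for the diagrams of Theorem \ref{thm2} with one side labeled $0$ and one labeled $\infty$, which include the alternating ones, under a convention for the cups and caps next to the unbounded regions. For the other diagrams it gives the same identity with one explicit extra factor. Section \ref{sec6} contains examples.

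We remark that all these statements concern the potential functions. We prove nothing about the actual asymptotics of the Kashaev invariant.

\section{Potential function and shadow-colorings}\label{sec2}

The contents of this section are essentially known from \cite{Cho,KKY,MS}. We include proofs because the formulas in them are needed later.

Orient $D$. When a side $e$ is under discussion, unprimed symbols refer to the region on its right and primed symbols to the region on its left. Let $V_k$ be the summand of $V$ at the crossing $k$. Then
$$\exp\Big(z_a\frac{\partial V_k}{\partial z_a}\Big)=\frac{1-z_b/z_a}{1-z_d/z_a},\qquad
\exp\Big(z_b\frac{\partial V_k}{\partial z_b}\Big)=\frac{1-z_b/z_c}{1-z_b/z_a},$$
and similarly for $c$ and $d$. For an end of $e$ at $k$, put $r_{e,k}=(1-\zeta')/(1-\zeta)$, using the corners at $k$ on the left and right of $e$. The formulas above say
\begin{equation}\label{ratio}
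\exp\Big(z_e\frac{\partial V_k}{\partial z_e}\Big)=
\begin{cases}r_{e,k}&\text{if $k$ is the tail of $e$,}\\ r_{e,k}^{-1}&\text{if $k$ is the head of $e$.}\end{cases}
\end{equation}
Hence $\z\in\cS$ if and only if the two ends of each side $e$ give the same ratio $r_e$. The product of the $r_e^{\pm1}$ around a crossing is $1$, and $\Sp^2$ is simply connected. So $r_e=w'/w$ for nonzero numbers $w_R$, unique up to a common factor, and this gives (\ref{weight}). Note that $\z\in\cS^*$ exactly when $w'\neq w$ for all sides.

For $v,u\in\CC^2$, write
$$\br vu=\det(v,u),\qquad P_v(u)=\br vu v,\qquad g_v=1+P_v.$$
The map $v\mapsto g_v$ identifies $(\CC^2\backslash\{0\})/\pm$ with the nontrivial unipotent elements of ${\rm SL}(2,\CC)$. An {\it arc-coloring} assigns an element $v_e$ of this set to each side so that $g_e=g_{v_e}$ satisfy the Wirtinger relations
$$g_c=g_a\ \ \text{(over-relation)},\qquad g_d=g_a^{\pm1}g_bg_a^{\mp1}\ \ \text{(under-relation)}.$$
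The upper sign is used when $d$ is on the left of the over-strand. Arc-colorings correspond to the representations $\pi_1(M)\to{\rm PSL}(2,\CC)$ that send each meridian to a nontrivial parabolic element. A crossing is {\it pinched} if $\br{v_a}{v_b}=0$.

A {\it shadow-coloring} also assigns $u_R\in\CC^2$ to each region, with $u'=g_eu$ across each side. Fix a region $R_*$. Then $u_{R_*}$ can be chosen freely and $u_R=G_Ru_{R_*}$, where $G_{R_*}=1$ and $G'=g_eG$. Given also $p\in\CC^2$, put
\begin{equation}\label{abw}
\alpha_e=\br{v_e}p,\quad\beta_e=\br{v_e}u=\br{v_e}{u'},\quad w_R=\br{u_R}p,\quad z_e=\frac{\alpha_e}{\beta_e}.
\end{equation}
Then $w'-w=\alpha_e\beta_e$. We call the data {\it generic} if no crossing is pinched and all $\alpha_e,\beta_e,w_R$ are nonzero. An arc-coloring without pinched crossings becomes generic after a general choice of $u_{R_*}$ and $p$.

For generic data, choose $q$ with $\br qp=1$ and define $t_R$ and $x_e$ by
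\begin{equation}\label{coord}
u_R=w_R(q+t_Rp),\qquad v_e=\alpha_e(q+x_ep).
\end{equation}
Then
\begin{equation}\label{side}
\frac1{z_e}=w(t-x_e)=w'(t'-x_e),\qquad\alpha_e^2=z_e(w'-w).
\end{equation}

\begin{lem}\label{lemcol}
For generic data, (\ref{abw}) defines a point of $\cS^*$ together with its weights $w_R$. Every point of $\cS^*$ is obtained in this way.
\end{lem}

\begin{proof}
For the region $R$ between $a$ and $b$, the Pl\"ucker relation gives $\alpha_a\beta_b-\alpha_b\beta_a=\br{v_b}{v_a}w_R$. This is (\ref{weight}) with
\begin{equation}\label{kappa}
\kappa_k=\frac{\alpha_a\beta_b}{\br{v_b}{v_a}}.
\end{equation}
Choosing the signs so that $v_c=v_a$ and $v_d=g_a^{\pm1}v_b$, we see that all four corners give the same $\kappa_k$. Thus $r_{e,k}=w'/w\neq1$ at both ends of $e$, and $\z\in\cS^*$.

Conversely, let $\z\in\cS^*$ and choose its weights. For a corner $\gamma$ of $R$ with over-side $o$, put $\phi_\gamma=1/(z_ow_R)$. If $f$ is the under-side of $\gamma$, then (\ref{weight}) gives
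\begin{equation}\label{phi}
\frac1{z_fw_R}-\phi_\gamma=\frac1{\kappa_kz_f}.
\end{equation}
So, at either end of a side $e$, the jump of $\phi$ from right to left is $(1/w'-1/w)/z_e$. These jumps add up to zero around each crossing. Hence there are numbers $t_R$ with the same jumps, and the first equation of (\ref{side}) defines $x_e$. The number $t_R-\phi_\gamma$ is the same for the four corners at a crossing, so
\begin{equation}\label{xdiff}
x_a=x_c,\qquad x_a-x_b=\frac1{\kappa_kz_b}.
\end{equation}

Now define $\alpha_e$ by (\ref{side}) and $u_R,v_e$ by (\ref{coord}). For both regions next to $e$,
\begin{equation}\label{ux}
u_R=w_R(q+x_ep)+p/z_e.
\end{equation}
This implies $\beta_e=\alpha_e/z_e$ and $g_eu=u'$. By (\ref{weight}), $\alpha_a^2=\alpha_c^2=\pm\kappa_k(z_b-z_d)$, so the over-relation holds. A unipotent matrix $g_v$ taking $u$ to $u'\neq u$ is determined by $u$ and $u'$, because $v=\pm(u'-u)/\sqrt{\br{u'}u}$. Both sides of the under-relation take the vector on the right of $d$ to the one on its left, so they are equal. By (\ref{xdiff}), no crossing is pinched.
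\end{proof}

The classes of $v_a,v_b,u_R,p$ in $\mathbb{CP}^1$ have cross-ratio $z_b/z_a$. They are the developed vertices of the tetrahedron at that corner, and so the arc-coloring above is that of $\rho_\z$. (See Theorem 3.2 of \cite{Cho}. If some component has only over-crossings or only under-crossings, a case excluded in \cite{CKK}, we take this as the definition of $\rho_\z$.)

\section{Adjoint torsion of $\Sp^3\backslash L$}\label{sec3}

All volume forms and torsions are taken up to sign. Let $C$ be a finite cochain complex with volume forms on all $C^i$ and $H^i(C)$. Choose $\mathbf b^i\subset C^i$ that maps to a basis of $dC^i$, and cocycles $\mathbf h^i$ that represent a basis of volume one. Then
$$\tor(C)=\prod_i\,[d\mathbf b^{i-1},\mathbf h^i,\mathbf b^i]^{(-1)^{i+1}},$$
where the bracket denotes the volume. We use Theorem 3.2 of \cite{Milnor}: for a short exact sequence of complexes with compatible volume forms, the torsion of the middle complex is the product of the torsions of the other two and that of the long exact sequence.

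Let $\rho$ be given by an arc-coloring. On the boundary torus $T_j$ of $M$, with meridian $m_j$, the element $P_j=\rho(m_j)-1\in\g$ is invariant. Pairing by the trace form with the cycles $P_j\otimes m_j$ and $P_j\otimes T_j$ gives
$$\res^1:H^1(M;\g)\to\CC^\ell,\qquad\res^2:H^2(M;\g)\to\CC^\ell.$$
An irreducible $\rho$ is {\it regular} if $\res^1$ is injective. Both maps are then isomorphisms and define volume forms, and the adjoint torsion of \cite{Porti} is
$$\Tor(\rho)=\tor(C^*(M;\g))^{-1}.$$
The figure-eight knot has torsion $\pm\sqrt{-3}/2$ in this convention, which is that of \cite{DG,GY}. Some authors use the reciprocal. We put $\Tor(\rho)=0$ if $\rho$ is not regular. The geometric representation of a hyperbolic link is regular \cite{Porti,MFP}.

Fix generic data with representation $\rho$. For a side $e$, let $\cQ_e=\CC^2$ be the space of first-order variations $dv_e$. For a crossing $k$, let $\cQ_k$ be the space of variations of the four colors at $k$ that preserve the relations at $k$. It has coordinates $(dv_a,dv_b)$. Give these spaces the volume forms $d^2v_e$ and $d^2v_a\,d^2v_b$. We obtain a complex
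$$\cQ:\quad\cQ^0=\bigoplus_k\cQ_k\longrightarrow\cQ^1=\bigoplus_e\cQ_e,$$
whose differential on $e$ is the restriction from the head minus the restriction from the tail. Define $\iota:\g\to\cQ^0$ and $\mu:\cQ^1\to\g$ by
\begin{equation}\label{mu}
\iota(B):\ dv_e=Bv_e,\qquad\mu(f)=\sum_eG^{-1}\,(g_e^{-1}dg_e)(f_e)\,G,
\end{equation}
where $G$ belongs to the region on the right of $e$.

\begin{lem}\label{lemQ}
We have $\dim H^0(\cQ)=3+\dim\ker\res^1$. If $\rho$ is regular, then $\iota$ and $\mu$ identify $H^0(\cQ)$ and $H^1(\cQ)$ with $\g$, and $\Tor(\rho)=\pm\tor(\cQ)$ when the same volume form of $\g$ is used for both.
\end{lem}

\begin{proof}
We first describe a form of the Wirtinger cell structure. Put $L$ in $\Sp^2\times[-1,1]$, between an upper and a lower ball. Divide $\Sp^2$ into disks around the crossings, bands along the sides and disks inside the regions. The part of $M$ over a crossing disk is a handlebody whose group is free on the meridians of $a$ and $b$. The part over a band is a meridional annulus times an interval. The parts over the region disks, together with the upper ball, form a ball that meets each handlebody and each annulus in a contractible set.

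Collapse this ball to a point, and retract the handlebodies and the annuli to their meridians. We get a complex with one 0-cell, two 1-cells for each crossing, one 2-cell for each side, and the lower ball as its 3-cell. It computes the torsion of $M$, since the Whitehead group of a link group vanishes \cite{Waldhausen}. The 2-cell of $e$ identifies the meridians at the two ends of $e$. On the boundary of the lower ball, the band of $e$ covers this 2-cell once, with the same sign for all $e$, and the remainder maps to the 1-skeleton. The parallel transport along this boundary from $R_*$ to $R$ is $G_R$. Likewise, $T_j$ covers the 2-cell of each side of the $j$th component once.

Regard a 1-cochain as a variation of the representations of the free groups, recorded by $g^{-1}dg$. Then $C^*(M;\g)$ is
$$\g\longrightarrow\bigoplus_k\g^2\longrightarrow\bigoplus_e\g\longrightarrow\g.$$
Up to sign, the three maps are infinitesimal conjugation, head minus tail, and $(B_e)\mapsto\sum_eG^{-1}B_eG$.

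For each $v\neq0$ there is an exact sequence $0\to\CC^2\to\g\to\CC\to0$, given by $dv\mapsto g_v^{-1}dg_v$ and $B\mapsto\tr(P_vB)$. The second map is the variation of the trace. These sequences are equivariant under ${\rm SL}(2,\CC)$, which is transitive on nonzero vectors, so a single volume form on $\g$ is compatible with all of them. Therefore
$$\widehat\cQ:\quad\g\stackrel\iota\longrightarrow\cQ^0\longrightarrow\cQ^1\stackrel\mu\longrightarrow\g$$
is a subcomplex of $C^*(M;\g)$. The quotient $\CC^{2\nu}\to\CC^{2\nu}$ is the cellular cochain complex of the 1-manifold $L$, with two vertices over each crossing, placed in degrees 1 and 2. Its cohomology is $\CC^\ell$ in both degrees and its torsion is $\pm1$. The maps induced by the projection are $\res^1$ and $\res^2$. Hence $H^1(\widehat\cQ)=\ker\res^1$.

The vectors $v_a$ and $v_b$ at a crossing are independent, so $\iota$ is injective. The images of $\cQ_a$ and $\cQ_b$ under $\mu$ are the planes orthogonal to $G_R^{-1}P_{v_a}G_R$ and $G_R^{-1}P_{v_b}G_R$, where $R$ lies between $a$ and $b$. These planes are different, so $\mu$ is surjective. The dimension formula follows.

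If $\res^1$ is injective, then $\widehat\cQ$ is acyclic because its Euler characteristic is zero. Then both $\res^i$ are isomorphisms, and $\tor(C^*(M;\g))=\pm\tor(\widehat\cQ)=\pm\tor(\cQ)^{-1}$. The inverse comes from the shift of degrees. Rescaling the volume form of $\g$ on both cohomology groups does not change $\tor(\cQ)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Throughout this section we fix $\z\in\cS^*$ and generic data that give it. The vectors $p$ and $q$ are never varied.

We begin by writing the Hessian as a complex. Let $\cZ_k=\CC^4$ have the coordinates $d\log z_a,\ldots,d\log z_d$, and let $\cZ_e=\CC^2$ have the coordinates $d\log z_e$ and $d\log r_e$. Use the standard volume forms. The functions $r_{e,k}$ give restriction maps $\cZ_k\to\cZ_e$. Taking head minus tail, we get a complex $\cZ:\bigoplus_k\cZ_k\to\bigoplus_e\cZ_e$ in degrees 0 and 1. For $E\in H^0(\cZ)$ and $f\in\cZ^1$, put
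$$\varphi_E(f)=\sum_e\omega_e(E|_e,f_e),\qquad\omega_e=d\log r_e\wedge d\log z_e.$$
By (\ref{ratio}), the signed sum of the four forms $\omega_e$ on $\cZ_k$ is $d(dV_k)=0$. So $\varphi_E$ is defined on $H^1(\cZ)$.

\begin{lem}\label{lemZ}
The coordinates $d\log z_e$ identify $H^0(\cZ)$ with $\ker H$. Suppose this space has a basis $E_1,E_2,E_3$ whose minor $\Delta$ in the rows $a,b,c$ at $k$ is nonzero. Give this basis volume one, and give $H^1(\cZ)$ the form $\varphi_{E_1}\wedge\varphi_{E_2}\wedge\varphi_{E_3}$. Then $\tor(\cZ)=\pm\det H_k/\Delta^2$.
\end{lem}

\begin{proof}
Take the 0-cochains for which $d\log z_e$ agrees at the two ends of each side, and the 1-cochains with all $d\log z_e=0$. They form a subcomplex, which is $-H:\CC^{2\nu}\to\CC^{2\nu}$ by (\ref{ratio}). The quotient is acyclic with torsion $\pm1$. On the subcomplex, $-\varphi_E$ is the dot product with $E$.

For $\mathbf b^0$ take the standard vectors other than those of $a,b,c$. For $\mathbf h^1$ take the vectors supported on $a,b,c$ that are dual to the $E_i$. Then $[\mathbf h^0,\mathbf b^0]=\pm\Delta$ and $[H\mathbf b^0,\mathbf h^1]=\pm\det H_k/\Delta$.
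\end{proof}

Next we introduce the complex that connects $\cZ$ with $\cQ$. Let $\cX_k$, $\cX_e$ and $\cX_R$ be the spaces of first-order variations of the shadow-coloring near a crossing, near a side and in a region. Their dimensions are $6$, $4$ and $2$, and we use the volume forms
$$d^2v_a\,d^2v_b\,d^2u,\qquad d^2v_e\,d^2u,\qquad d^2u.$$
Any adjacent region can be used for $u$, because $\det g_e=1$. Since $D$ is connected, it is a cell decomposition of $\Sp^2$. The restriction maps with the incidence signs define a complex
$$\cX:\quad\bigoplus_k\cX_k\longrightarrow\bigoplus_e\cX_e\longrightarrow\bigoplus_R\cX_R$$
in degrees $0,1,2$. In the second map, a side contributes $du'$ to its left region and $-du$ to its right region.

We will find the cellular complex $C^*(\Sp^2;\CC^2)$ inside $\cX$ in two ways. Its cohomology is $\CC^2,0,\CC^2$ and its torsion is $\pm1$.

Write $u_*=u_{R_*}$ and choose $s_*$ with $\br{u_*}{s_*}=1$. For $B\in\g$ and $\eta\in\CC^2$, let $(B,\eta)\in H^0(\cX)$ be the variation
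$$dv_e=Bv_e,\qquad du_R=Bu_R+G_R\eta.$$
For a basis $(\eta_1,\eta_2)$ of $\CC^2$ with determinant one, let $h_{\eta_1,\eta_2}\in\g$ have the eigenvalues $1$ and $-1$ on $\eta_1$ and $\eta_2$. The triples $(P_{\eta_1},h_{\eta_1,\eta_2},P_{\eta_2})$ are all conjugate, and we give them volume one.

\begin{lem}\label{lemXQ}
We have $\dim H^0(\cX)=\dim H^0(\cQ)+2$. If $\rho$ is regular, then $H^0(\cX)=\g\oplus\CC^2$, $H^2(\cX)=0$, and $H^1(\cX)$ is spanned by a cocycle $f_0$ whose image in $\cQ^1$ satisfies $\mu(f_0)=P_{u_*}$. For the product volume form on $H^0(\cX)$ and the basis $f_0$, we have $\tor(\cX)=\pm\Tor(\rho)$.
\end{lem}

\begin{proof}
Forgetting the region vectors maps $\cX$ onto $\cQ$. On each cell the kernel consists of the variations $dv=0$, $du_R=G_R\eta$. So we have an exact sequence
$$0\to C^*(\Sp^2;\CC^2)\to\cX\to\cQ\to0$$
with compatible volume forms. This gives the first assertion.

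Lift $f\in\cQ^1$ with $du=0$ on the right of every side. Then $du'=dg_e\,u$, so the connecting map sends $f$ to $\sum_e(G')^{-1}dg_e\,u=\mu(f)u_*$. If $\rho$ is regular, the long exact sequence therefore consists of
$$0\to\CC^2\to H^0(\cX)\to\g\to0,\qquad
0\to H^1(\cX)\to\g\xrightarrow{B\mapsto Bu_*}\CC^2\to H^2(\cX)\to0.$$
The map $B\mapsto Bu_*$ sends $(P_{u_*},h_{u_*,s_*},P_{s_*})$ to $(0,u_*,-s_*)$. Thus the cohomology is as stated and the long exact sequence has torsion $\pm1$. Now apply Lemma \ref{lemQ}.
\end{proof}

The formulas $z_e=\alpha_e/\beta_e$ and $r_e=w'/w$ define a chain map $\cX\to\cZ$, because the first part of the proof of Lemma \ref{lemcol} takes place at a single crossing. To find its kernel, let $F\in{\rm GL}(2,\CC)$ act on shadow-colorings by $u\mapsto Fu$ and $v\mapsto Fv/\sqrt{\det F}$. If $Fp=p$, this preserves all $z_e$ and $r_e$. The Lie algebra of the stabilizer of $p$ consists of the maps $\br{\cdot}p\eta$ with $\eta\in\CC^2$, and gives the variations
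\begin{equation}\label{Y}
Y_\eta:\qquad du_R=w_R\,\eta,\qquad dv_e=\alpha_e\eta-\tfrac12\br\eta p v_e.
\end{equation}

\begin{lem}\label{lemXZ}
The variations $Y_\eta$ give an exact sequence
\begin{equation}\label{ses}
0\to C^*(\Sp^2;\CC^2)\to\cX\to\cZ\to0.
\end{equation}
Let $\tor'(\cX)$ be the torsion for the volume forms on the $\cX^i$ that are compatible with (\ref{ses}). Then $\tor(\cX)=\pm\Omega\,\tor'(\cX)$ for any fixed volume forms on the cohomology.
\end{lem}

\begin{proof}
For each cell, choose an adjacent region and use its coordinates $w,t$ from (\ref{coord}). The form $d\log w\wedge dt$ takes the value $1$ on $(Y_q,Y_p)$. We show that the volume form of each summand of $\cX$ is $\pm J\,d\log w\wedge dt$ times that of the corresponding summand of $\cZ$, with $J\neq0$. This will also prove the exactness.

For a region, $d^2u=\pm w^2\,d\log w\wedge dt$, so $J_R=w_R^2$.

Let $e$ be a side of the chosen region, and let $\tilde w$ be the weight of the region across $e$. We have $d^2v_e=\pm\frac12d(\alpha_e^2)\wedge dx_e$. By (\ref{side}),
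$$d^2v_e\equiv\pm\tfrac12\,d(\tilde w/w)\wedge d\log z_e\pmod{dw,\,dt}.$$
Hence $J_e=ww'/2$.

At a crossing, choose the region between $a$ and $b$. The ratios $\tilde w/w$ across $a$ and $b$ are $\frac{1-z_d/z_a}{1-z_b/z_a}$ and $\frac{1-z_b/z_c}{1-z_b/z_a}$. Only their derivatives in $z_d$ and $z_c$ contribute, so
$$J_k=\frac{w^2}4\cdot\frac{(z_d/z_a)(z_b/z_c)}{(1-z_b/z_a)^2}=\frac{\kappa_k^2}4\,\frac{z_bz_d}{z_az_c}.$$

The ratio of the two torsions is $\prod_kJ_k^{-1}\prod_eJ_e\prod_RJ_R^{-1}$. The powers of $2$ cancel, as there are $2\nu$ sides. Each region has as many sides as corners, so (\ref{weight}) gives $\prod_eww'=\prod_k\kappa_k^4\prod_\gamma(1-\zeta_\gamma)$. The ratio is therefore $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro1}]
By (\ref{ses}), $\dim H^0(\cZ)=\dim H^0(\cX)-2$. Combine this with Lemmas \ref{lemQ}, \ref{lemZ} and \ref{lemXQ}.
\end{proof}

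It remains to match the volume forms on the cohomology. Put
$$s_R=G_Rs_*,\qquad y_e=\frac{\br{v_e}s}{\beta_e}=\frac{\br{v_e}{s'}}{\beta_e},\qquad\tau_R=\frac{\br{s_R}p}{w_R}.$$
The following table defines three elements of $H^0(\cX)$ and gives their images in $H^0(\cZ)$, which we denote by the same letters.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 &$d\log z_e$&$d\log r_e$\\\hline
$E_1=(0,-u_*)$&$1$&$0$\\\hline
$E_2=(P_q,0)$&$x_e$&$t'-t$\\\hline
$E_3=(0,s_*)$&$-y_e$&$\tau'-\tau$\\\hline
\end{tabular}
\end{center}
The Pl\"ucker relation and (\ref{kappa}) give $y_b-y_a=\br{v_a}{v_b}/(\beta_a\beta_b)=-z_a/\kappa_k$, and likewise $y_b-y_c=-z_c/\kappa_k$. By (\ref{xdiff}), the minor of $E_1,E_2,E_3$ in the rows $a,b,c$ is
\begin{equation}\label{minor}
\pm(x_a-x_b)(y_a-y_c)=\pm\Delta_k\neq0.
\end{equation}

\begin{lem}\label{lempair}
The following identities of linear forms hold on $\cX_e$, where we omit the index $e$:
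\begin{align}
\omega(E_1,\cdot)&=-\br{du'/w'-du/w}p,\label{p1}\\
\omega(E_2,\cdot)&=-\br q{du'/w'-du/w},\label{p2}\\
\omega(E_3,\cdot)&=\br{g^{-1}dg\,s}s-\tau'\br{du'}{s'}+\tau\br{du}s.\label{p3}
\end{align}
\end{lem}

\begin{proof}
Both sides of (\ref{p1}) are $-d\log r$.

Differentiating (\ref{side}) gives $(t-x)\,d\log z=dx-dt-(t-x)\,d\log w$, and the same equation with primes. Subtracting, we get
$$(t'-t)\,d\log z-x\,d\log r=-(dt'+t'\,d\log w')+(dt+t\,d\log w).$$
This is (\ref{p2}), since $\br qu=wt$.

For (\ref{p3}), note that $s=yu-v/\beta$ and $s'=yu'-v/\beta$. Hence $\tau=y-z/w$, $\tau'=y-z/w'$ and $\tau'-\tau=\alpha^2/(ww')$. The left side is $(\tau'-\tau)\,d\log z+y\,d\log r$. On the right side,
$$\br{g^{-1}dg\,s}s=2\beta y\br{dv}s+\beta^2y^2\br{dv}v,\qquad du'=g\,du+\br{dv}uv+\beta\,dv.$$
Evaluate on the basis $(dv,du)=(0,u),(0,s),(v,0),(u,0)$ of $\cX_e$. Using $w'=w+\alpha\beta$, we find that both sides take the values
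$$\tau-\tau',\qquad0,\qquad\frac{2\alpha\beta y}{w'},\qquad\frac{\alpha+\beta yw}{w'}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\rho_\z$ is not regular, then $H$ has corank at least four by Proposition \ref{pro1}, and both sides of (\ref{main}) vanish. Assume that $\rho_\z$ is regular. The long exact sequence of (\ref{ses}) consists of
$$0\to\CC^2\to H^0(\cX)\to H^0(\cZ)\to0,\qquad
0\to H^1(\cX)\to H^1(\cZ)\stackrel\partial\longrightarrow\CC^2\to0.$$

In degree 0, we have $Y_p=(-P_p,0)$ and $Y_q=(\frac12h_{q,p},\frac12u_*)$. So the basis $(Y_q,Y_p,E_1,E_2,E_3)$ of $\g\oplus\CC^2$ has volume $\pm\frac12$. We now use this basis for $H^0(\cX)$, and $f_0$ for $H^1(\cX)$. By Lemma \ref{lemXQ},
$$\tor(\cX)=\pm2\,\Tor(\rho_\z).$$

In degree 1, (\ref{Y}) shows that $\partial f=\sum_e(du'/w'-du/w)$, evaluated on any lift of $f$. By (\ref{p1}) and (\ref{p2}),
$$\varphi_{E_1}(f)=-\br{\partial f}p,\qquad\varphi_{E_2}(f)=-\br q{\partial f}.$$
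These are coordinates of $\partial f$ with determinant $\pm1$. Next, evaluate (\ref{p3}) on $f_0$ and sum over the sides. The last two terms add up to $-\sum_R\tau_R\br{(df_0)_R}{s_R}=0$, so
$$\varphi_{E_3}(f_0)=\br{\mu(f_0)s_*}{s_*}=\br{u_*}{s_*}^2=1.$$

Therefore the long exact sequence has torsion $\pm1$ when $H^*(\cZ)$ carries the volume forms of Lemma \ref{lemZ}. Lemmas \ref{lemZ} and \ref{lemXZ} and (\ref{minor}) give
$$2\,\Tor(\rho_\z)=\pm\Omega\,\tor'(\cX)=\pm\Omega\,\tor(\cZ)=\pm\frac{\Omega}{\Delta_k^2}\det H_k,$$
which is (\ref{main}).

Finally, let $L$ be hyperbolic. Theorem 3.2 of \cite{Hang} states that a braid whose incoming strands are colored by nontrivial parabolic elements with no common fixed point is represented by a word with no pinched crossing. Apply it to a braid with closure $L$, colored by the geometric representation. The resulting diagram is connected because $L$ is not split. Lemma \ref{lemcol} gives $\z\in\cS^*$ with $\rho_\z$ geometric, and hence regular. The last assertion now follows from (\ref{ckk}), Proposition \ref{pro1} and (\ref{main}).
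\end{proof}

\section{Collapsed potential function and proof of Theorem \ref{thm2}}\label{sec5}

We recall Yokota's function, following Section 2.2 of \cite{GY}. Let $D$ be a knot diagram and let $e_0$ be a side that is over at one end and under at the other. Cut $D$ at $e_0$. The two regions $R_0,R_0'$ next to $e_0$ are called {\it unbounded}, and their other sides are called {\it outer}.

Leave $e_0$ through its over-end and follow the knot until it first reaches an under-crossing. We pass sides $e_1,\ldots,e_m$ and over-crossings $k_1,\ldots,k_m$, where $k_j$ joins $e_{j-1}$ to $e_j$. These form the {\it over-bridge}. The {\it under-bridge} is defined in the same way from the other end of $e_0$, and we use the same letters for it when it is under discussion. The crossings other than the $k_j$ of the two bridges are {\it ordinary}. We assume:
\begin{itemize}
\item[(A1)] The four regions at each crossing are distinct, and $e_0$ is the only common side of $R_0$ and $R_0'$.
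\item[(A2)] The crossings $k_j$ of the two bridges are all distinct, each bridge ends at an ordinary crossing, and no side of a bridge is outer.
\end{itemize}
These conditions hold for every side of a reduced prime alternating diagram with at least three crossings. By (A1) and the checkerboard coloring, only the two ends of $e_0$ touch both $R_0$ and $R_0'$. So the outer sides form a simple closed curve, and the bounded regions fill a disk.

Label the outer sides by $1$, the sides of the over-bridge by $0$, and those of the under-bridge by $\infty$. The remaining sides other than $e_0$ are grouped into {\it chains} by joining the two sides transverse to a bridge at each $k_j$ with $j\geq2$. Each chain has its ends at ordinary crossings and receives one variable.

At an ordinary crossing, $\zeta_\gamma=1$ for a corner in an unbounded region and $\zeta_\gamma=0$ for a corner along a bridge. The other corners at ordinary crossings are {\it essential}. Up to an additive constant, Yokota's function is
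$$V^\circ=\sum_{\gamma\ \rm essential}\sigma_\gamma\li(\zeta_\gamma).$$
Let $H^\circ$ be its Hessian in the logarithms of the variables. Let $\cS^\circ$ be the set of solutions of the equations $\exp(z\frac{\partial V^\circ}{\partial z})=1$ in nonzero variables with $\zeta_\gamma\neq1$ at all essential corners.

Fix $\z\in\cS^\circ$. As in Section \ref{sec2}, the two ends of a chain give the same ratio $r$, which we assign to all its sides. Put $r=1$ on the bridges. The product of the $r^{\pm1}$ around each crossing inside the disk is $1$. We obtain nonzero weights $w_R$ of the bounded regions and $\kappa_k$ of the ordinary crossings that satisfy (\ref{weight}), with $w_{R_0}=w_{R_0'}=0$. The two regions next to a side $e$ of a bridge have the same weight, denoted by $w_e$. Define
\begin{equation}\label{defOmega0}
\Omega^\circ=\prod_{\gamma\ \rm essential}(1-\zeta_\gamma)\prod_{k\ \rm ordinary}\left(\kappa_k^2\,\frac{z_az_c}{z_bz_d}\right)\prod_{e\ \rm in\ a\ bridge}w_e^2\prod_{R\ \rm bounded}w_R^{-2},
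\end{equation}
where the labels $0$ and $\infty$ are replaced by $1$ in the second product. This does not depend on the common factor of the weights.

\begin{lem}\label{lemopen}
There is a shadow-coloring of $D$ without pinched crossings such that $u_{R_0}=u_{R_0'}=p$, the vector $v_{e_0}$ is a multiple of $p$, and $\br{u_R}p=w_R$. For $e\neq e_0$, the numbers $\alpha_e,\beta_e$ are not both zero and $\alpha_e/\beta_e$ is the label of $e$.
\end{lem}

\begin{proof}
We follow the proof of Lemma \ref{lemcol}. Define $\phi_\gamma$ for the bounded corners at ordinary crossings, with $1/\infty=0$. Across a non-outer side $e\neq e_0$ with nonzero label, prescribe the jump $(1/w'-1/w)/z_e$. Across every side of the over-bridge, prescribe the jump $\lambda$ that $\phi$ makes across its last side, at the crossing where the bridge ends. At an ordinary crossing these are the jumps of $\phi$, by (\ref{phi}). At $k_j$ with $j\geq2$, opposite sides have equal jumps. Hence there are numbers $t_R$ on the bounded regions with these jumps, and $t_R-\phi_\gamma$ is constant on the bounded corners at each ordinary crossing.

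Define $u_R$ by (\ref{coord}) for bounded $R$, and put $u_{R_0}=u_{R_0'}=p$. If $z_e\in\CC^*$, define $x_e$ from an adjacent bounded region and $v_e$ as before, allowing $v_e=0$ for the moment. Equation (\ref{ux}) also holds for an unbounded region, so $g_eu=u'$. On $e_0$ and the over-bridge put $v_e=\sqrt{-\lambda}\,p$. Again $g_eu=u'$. For all these sides except $e_0$, the equality $u=u'$ implies $g_e=1$, so $g_e$ is determined by $u$ and $u'$.

Give the last side of the under-bridge the color of the opposite over-side at its end. Since $\phi=0$ next to it, this color is a multiple of $u=u'$. At each crossing of the under-bridge, the two over-sides have the same $u$ and the same $u'$, so the over-relation holds. Use the under-relations at $k_m,\ldots,k_2$ to color the other sides of this bridge. Their colors are again multiples of the adjacent region vectors.

At the ordinary crossings and along the over-bridge, the remaining relations follow as in Lemma \ref{lemcol}. Only the under-relation at the under-end of $e_0$ is left, and one Wirtinger relation always follows from the others. An outer side has $w\neq w'$ and so $g_e\neq1$. As $D$ is a knot diagram, all $g_e$ are conjugate, and hence all $v_e\neq0$. The assertions on $\alpha_e$ and $\beta_e$ follow.

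No ordinary crossing is pinched, by (\ref{phi}) for an under-side with nonzero label. At a crossing of a bridge, the color of the bridge is a multiple of $p$ or of an adjacent $u_R$, while a transverse side has $\alpha_e\beta_e\neq0$. So it is not pinched either.
\end{proof}

We denote the representation of this coloring by $\rho_\z$. At an essential corner, the two colors, $u_R$ and $p$ have cross-ratio $\zeta_\gamma$, and the two extra vertices of the octahedral triangulation sit at the fixed point of the meridian of $e_0$. Thus $\rho_\z$ is the holonomy of $\z$ on the collapsed triangulation of \cite{Yokota}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Keep the arc-coloring of Lemma \ref{lemopen}, and replace $p$ and $u_{R_0}$ by $p+\epsilon q$ and $p-\epsilon q$ respectively. For small $\epsilon\neq0$ the data are generic. Indeed, the quantities $\alpha_e$, $\beta_e$, $w_R$ that vanish at $\epsilon=0$ vanish there exactly to first order. We have $z_{e_0}=-1$, and every other $z_e$ tends to the label of $e$. The weights of the bounded regions and ordinary crossings tend to those chosen above. The weight $w_0$ of $R_0$ is $-2\epsilon$, and that of $R_0'$ is $w_0+O(\epsilon^2)$.

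Apply (\ref{main}) at the over-end $k$ of $e_0$, with $a=e_0$, and name the unbounded regions so that $b$ is a side of $R_0$. The left side of (\ref{main}) does not depend on $\epsilon$. Let $\Pi$ be the product of $1-\zeta_\gamma$ over the unbounded corners at ordinary crossings. It is enough to show
\begin{equation}\label{limits}
\frac{\Omega}{\Delta_k^2\,\Pi}\longrightarrow\pm\Omega^\circ,\qquad\Pi\det H_k\longrightarrow\pm\det H^\circ\qquad(\epsilon\to0).
\end{equation}

For the first limit, write $\Omega=\prod_kF_k\prod_Rw_R^{-2}$, where $F_k$ collects the factors at $k$ and its four corners. Consider one bridge and put $w_j=w_{e_j}$. Put $\theta_j=z_{e_j}$ for the over-bridge and $\theta_j=1/z_{e_j}$ for the under-bridge, so that $\theta_j\to0$ for $j\geq1$. We write $\sim$ when a ratio tends to $1$.

At $k_1$, two corners have $\zeta\to-1$ and two have $\zeta\sim1/\theta_1$. By (\ref{weight}),
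$$\kappa_{k_1}\sim\frac{w_0}2,\qquad\theta_1w_1\sim-\frac{w_0}2,\qquad F_{k_1}\sim-\frac{4\kappa_{k_1}^2}{\theta_1}\sim2w_0w_1.$$
At $k_j$ with $j\geq2$, two corners have $\zeta\sim\lambda_j/\theta_{j-1}$ and two have $\zeta\sim\lambda_j/\theta_j$, where $\lambda_j^{\pm1}$ is the transverse label. Hence
$$\theta_jw_j\sim-\kappa_{k_j}\lambda_j\sim\theta_{j-1}w_{j-1},\qquad F_{k_j}\sim\frac{\kappa_{k_j}^2\lambda_j^2}{\theta_{j-1}\theta_j}\sim w_{j-1}w_j.$$
At the end of the bridge, $z_az_c/(z_bz_d)$ contains the factor $1/\theta_m\sim-2w_m/w_0$, which is omitted in (\ref{defOmega0}). Altogether each bridge contributes $-4\prod_{j=1}^mw_j^2$. The unbounded regions contribute $w_0^{-4}$, and $\Delta_k^2\sim16w_0^{-4}$. The other factors are $\Pi$ and the remaining factors of (\ref{defOmega0}). This proves the first limit.

For the second, $H_k$ is the matrix of the quadratic form
\begin{equation}\label{form}
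\sum_\gamma\sigma_\gamma\frac{\zeta_\gamma}{1-\zeta_\gamma}\,(\xi_{{\rm under}(\gamma)}-\xi_{{\rm over}(\gamma)})^2
\end{equation}
in variables $\xi_e$ with $\xi_a=\xi_b=\xi_c=0$. The only coefficients that diverge are those of the corners in $\Pi$. These corners join the outer sides of $R_0$ into one path, starting at $b$, and those of $R_0'$ into another. By a unimodular change of variables, we use as coordinates the differences across these corners and the value $\xi'$ on one outer side of $R_0'$. Multiply the row of each difference by its $1-\zeta_\gamma$. In the limit, that row has $\pm1$ on the diagonal and zero elsewhere. So $\Pi\det H_k$ tends, up to sign, to the determinant of the limit of the other terms of (\ref{form}), with $\xi_e=0$ on the outer sides of $R_0$ and $\xi_e=\xi'$ on those of $R_0'$.

In this limit the coefficient $\zeta/(1-\zeta)$ is $0$ if $\zeta\to0$ and $-1$ if $\zeta\to\infty$. The crossings therefore contribute as follows.
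\begin{itemize}
\item An ordinary crossing gives the terms of its essential corners.
\item The over-end of $e_0$ gives a multiple of $\xi'^2$.
\item The under-end of $e_0$ gives a multiple of $\xi'^2$ and $\pm2\xi_{e_1}\xi'$, where $e_1$ is the first side of the under-bridge.
\item A crossing $k_j$ with $j\geq2$ and transverse sides $f,\tilde f$ gives $\pm2(\xi_{e_j}-\xi_{e_{j-1}})(\xi_f-\xi_{\tilde f})$.
\end{itemize}
The variable $\xi_{e_1}$ of the under-bridge and the differences $\xi_{e_j}-\xi_{e_{j-1}}$ are unimodular coordinates for the undeleted variables of the bridges. Each occurs in just one term, multiplied by $\xi'$ or by some $\xi_f-\xi_{\tilde f}$. These second factors, together with one $\xi_e$ for each chain, are unimodular coordinates for the other variables. Expanding the determinant along the rows and columns of the bridges removes these pairs of coordinates. What remains is the sum over the essential corners, with $\xi'=0$ and $\xi$ constant on each chain. Its matrix is $H^\circ$, and (\ref{limits}) follows.

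A reduced alternating diagram of a hyperbolic knot is prime, so it satisfies (A1) and (A2). By \cite{GMT,SY}, its set $\cS^\circ$ contains a solution that gives the geometric representation. This proves the last assertion.
\end{proof}

We now rewrite $\Omega^\circ$ in the form used by Ohtsuki and Takata. (See \cite{OT} and Section 2.3 of \cite{GY}.) We state our conventions in full, because the cups and caps on the outer sides need care.

Draw the open diagram so that each crossing has two horizontal and two vertical corners. Attach each extremum (cup or cap) on a chain or an outer side to a crossing at one end of that chain or side. At that end, let $\zeta_{\rm in}$ and $\zeta_{\rm out}$ belong to the corners on the inner and the outer side of the bend. Orient the knot so that it leaves $e_0$ along the under-bridge. For an ordinary crossing $k$, let $\gamma(k)$ be the corner between the incoming under-side and the outgoing over-side. Put
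$$\Omega_1=\prod_{\gamma\ \rm horizontal}(1-\zeta_\gamma)\prod_{\rm extrema}\frac{1-\zeta_{\rm out}}{1-\zeta_{\rm in}},\qquad\Omega_2=\prod_k\zeta_{\gamma(k)}^{-2},$$
where all factors belonging to non-essential corners are omitted.

On a chain the two ends give the same factor. On an outer side they need not, so some convention is necessary. Call an extremum on an outer side {\it convex} if the region inside the bend is bounded, and {\it concave} otherwise. For a crossing $k$ on the outer curve, put
$$n_k=\#\{\text{vertical unbounded corners at }k\}-\#\{\text{convex}\}+\#\{\text{concave}\},$$
counting the extrema attached to $k$. We call the drawing {\it balanced} if all $n_k=0$.

\begin{cor}\label{corOT}
In the situation of Theorem \ref{thm2}, the diagram has a balanced drawing, and for every balanced drawing
$$\Tor(\rho_\z)=\pm\,\Theta\,\frac{\Omega_1\Omega_2}2\det H^\circ(\z),$$
where $\Theta$ is the product of $w_{e_m}/w_{e_1}$ over the two bridges. If each bridge has one side, as in an alternating diagram, then $\Theta=1$.
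\end{cor}

\begin{proof}
Each variable enters an ordinary crossing once and leaves one once, and no $\gamma(k)$ lies along a bridge. Hence the product of the $z_az_c/(z_bz_d)$ in (\ref{defOmega0}) is $\Omega_2$.

A bounded region is a disk. So the number of its vertical corners, plus the number of bends that have it inside, minus the number that have it outside, is $2$. Omitting the weights of unbounded regions, we get
$$\prod_{R\ \rm bounded}w_R^{-2}=\prod_{\text{vertical corners}}w^{-1}\prod_{\rm extrema}\frac{w_{\rm out}}{w_{\rm in}}.$$
Substitute this into (\ref{defOmega0}) and use (\ref{weight}). The extrema on $e_0$ and on the bridges contribute $1$. For one bridge, dividing $\prod_jw_{e_j}^2$ by the weights of the vertical corners at $k_1,\ldots,k_m$ leaves $w_{e_m}$. Put $\tilde\kappa_k=\kappa_k$ at ordinary crossings and $\tilde\kappa_{k_1}=w_{e_1}$ at the two ends of $e_0$. Each end of $e_0$ has exactly one vertical unbounded corner, so
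$$\Omega^\circ=\Theta\,\Omega_1\Omega_2\prod_k\tilde\kappa_k^{\,n_k}.$$
With Theorem \ref{thm2}, this gives the formula.

Comparing degrees in the weights shows $\sum_kn_k=0$. Inserting a zigzag into an outer side, and attaching its two extrema to different ends, moves one unit of $n_k$ from either end to the other. The outer curve is connected, so we can make all $n_k$ zero.
\end{proof}

Together with \cite{MW}, Corollary \ref{corOT} also identifies this normalized Hessian at the geometric solution with the 1-loop invariant, which is the comparison studied in \cite{GY,Pierson}.

\section{Examples of the trefoil and the twist knots}\label{sec6}

The torsions in this section are known, and they serve as a check on the constants. Here $x_j$ and $y_j$ denote side variables, as in Section 5 of \cite{CKK}.

The standard diagram of the trefoil has crossings $j\in\mathbb Z/3$ with $(z_a,z_b,z_c,z_d)=(x_{j+1},y_{j+1},y_j,x_j)$. Let $\lambda=e^{2\pi i/3}$, $x_j=\lambda^j$ and $y_j=-\lambda^j$. Then (\ref{weight}) holds with $\kappa_j=1$ and region weights $2,2,2,1-\lambda,1-\lambda^{-1}$, so this is a solution. We find $\Omega=12^3/(2^6\cdot3^2)=3$ and $\Delta_0=\lambda$. With $\theta=1/(1-\lambda)$, in the variables $x_0,x_2,y_2$,
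$$\det H_0=\det\begin{pmatrix}2\theta-1&-\theta&0\\-\theta&2\theta-1&1\\0&1&1-2\theta\end{pmatrix}=\frac{\lambda^2}3.$$
Theorem \ref{thm1} gives $\Tor=\pm\frac12$.

Now let $T_n$ be the twist knot with $n+3$ crossings, with the diagram of Section 5 of \cite{CKK}. Cut it at the side $y_0$. In the notation there, the labels are $x_1=0$, $a=\infty$ and $b=x_0=y_1=\cdots=y_{n+1}=1$, so
$$V^\circ=\sum_{j=2}^{n}\left\{\li(\frac1{x_j})+\li(x_j)-\li(\frac{x_j}{x_{j+1}})\right\}+\li(\frac1{x_{n+1}})-\li(x_{n+1}).$$
The weights in (\ref{defOmega0}) contribute $\prod_{j=2}^n(1-x_j)^{-2}$, and $\Omega_2=1$. The product of all the equations of $\cS^\circ$ reads $(1-x_{n+1})^2=\pm x_2\cdots x_{n+1}$. Theorem \ref{thm2} therefore becomes
$$\Tor(\rho_\z)=\pm\frac12\prod_{j=2}^n\left(1-\frac{x_j}{x_{j+1}}\right)\det H^\circ.$$
Table \ref{table1} shows the result for $n=1,2$, where $x=x_2$, and $x_3=x/(1+x)$ when $n=2$. For $n=3$ the formula is the expression for the knot $6_1$ in Section 2.3 of \cite{GY}, after reversing the order of the variables.

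\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Knot&Equation of $x$&$\pm\Omega^\circ$&$\det H^\circ$&$\pm\Tor$\\\hline
$T_1=4_1$&$x^2-x+1=0$&$1$&$(x+1)/(x-1)$&$\sqrt{-3}/2$\\\hline
$T_2=5_2$&$x^3+x^2-1=0$&$x$&$-3-2/x$&$(3x+2)/2$\\\hline
\end{tabular}
\caption{Torsions of $T_1$ and $T_2$}\label{table1}
\end{table}

\end{document}
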